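# Freezing of the vortex liquid in the large N limit of the matrix Ginzburg–Landau model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the gauged matrix model of Fujita and Hikami, an $N\times N$ Ginzburg–Landau field in the lowest Landau level, has a freezing transition in two dimensions at $N=\infty$. The superfluid density is uniform above the mean field transition temperature, and it remains spatially modulated at sufficiently low temperature. We classify the ground states and obtain the low temperature free energy up to a vanishing remainder. The ground states include uniform ones, so the modulation is selected by entropy. The main outside input is the recently constructed sharp Fourier minorant of the Gaussian in the plane.

## I. Introduction

Near $H_{c2}$, the fluctuations of a superconducting film are described by the Ginzburg–Landau model in the lowest Landau level (LLL). Its perturbation series is known to high order [1], and simulations indicate that the flux lattice melts well below the mean field temperature [2]. Large $N$ limits have been used to look for an analytic description of this melting. The $N$-vector model [3] has no transition in two dimensions, and solvable vector models of melting use a modified interaction [4].

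Fujita and Hikami [5] replaced the order parameter by an $N\times N$ matrix, so that all planar diagrams survive at $N=\infty$. They computed eight orders of the series and assumed, by analogy with the one matrix model, that the saddle point is frozen at low temperature. Padé approximants then gave a third order transition at the reduced temperature $y_t\simeq-2.7$, and a low temperature free energy $s_cy_t^2+\frac12\ln g$ with $s_c\simeq-0.4$. This leaves open whether the transition exists and whether it has anything to do with a flux lattice.

The zero temperature problem for $N=1$ was settled in 2026. OpenAI [6] constructed sharp functions for the Cohn–Kumar bound [7] in the plane. From these, Di Fratta and Slastikov [8] and Cheng [9] deduced that the triangular lattice minimizes the Abrikosov ratio, and Cheng classified the minimizers on tori. These results concern a scalar field and do not treat thermal fluctuations.

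In this paper we prove that the matrix model has a transition at $N=\infty$, and that translation symmetry is broken at low temperature. Energy alone cannot show this. A direct sum of shifted and rotated Abrikosov lattices is a ground state, and its density can be made uniform. We show that the off-diagonal fluctuations make the summands attract each other. A similar one-loop attraction of eigenvalues is known in the Eguchi–Kawai model [10]. Here it has to be controlled in infinite volume and uniformly in $N$.

Section II states the result and writes the energy as a sum of squares. Section III classifies the ground states. Section IV shows that the harmonic free energy is asymptotically exact. Section V derives the attraction and the phase transition, and Section VI discusses what remains open.

## II. The gauged matrix model

### A. Definitions and result

We take the area per flux quantum to be one, identify the plane with $\mathbb C$, and write $k\wedge l={\rm Im}\,\bar kl$. The LLL projection and the magnetic translations are
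$$P(y,z)=e^{\pi y\bar z-\pi(|y|^2+|z|^2)/2},\qquad W(k)\phi(z)=e^{i\pi k\wedge z}\phi(z-k),$$
with $W(k)W(l)=e^{i\pi k\wedge l}W(k+l)$. The field $\phi$ is an $N\times N$ matrix of LLL functions on a square torus with $n$ flux quanta. Sums over momenta run over $n^{-1/2}\mathbb Z^2$.

Let ${\rm tr}=N^{-1}{\rm Tr}$, let $\langle\cdot\rangle$ be the spatial average, and put $\|\phi\|_p^p=\langle{\rm tr}|\phi|^p\rangle$. The number of complex variables is $d=nN^2$. After a rescaling of the field, the model of [5] is
$$H=d\left(\alpha\|\phi\|_2^2+g\|\phi\|_4^4\right),\qquad F=-\frac1d\ln\int e^{-H}d\phi ,\tag{2.1}$$
where $\int e^{-d\|\phi\|_2^2}d\phi=1$. In the notation of [5], $\alpha=\alpha_B$, $g=\beta eB/4\pi$ and $y_t=\alpha/\sqrt{2g}$.

Our order parameter is the contrast of the superfluid density,
$$\mathcal C=\mathbb E\,\big\langle(r-\langle r\rangle)^2\big\rangle,\qquad r(x)={\rm tr}\,\phi(x)^*\phi(x).$$
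It vanishes at $N=\infty$ if there is a single, translation invariant master field.

Let $\Lambda$ be the triangular lattice with unit cell area. Its spacing $a$ satisfies $a^2=2/\sqrt3$, and
$$\beta_A=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2}=1.159595\ldots,\qquad x_0=\frac{|\alpha|}{2g\beta_A}.$$
Let $\Omega$ be the compact space of all rotations and translations of the Abrikosov lattice. For $\omega\in\Omega$, let $\psi_\omega$ be the corresponding scalar LLL function, with $\langle|\psi_\omega|^2\rangle=1$. Constants $C,c>0$ never depend on $N$, $n$ or the temperature.

**Theorem.** *(a) For $\alpha>0$, $\mathcal C\le C\alpha^{-2}(N^{-2}+e^{-\pi n})$.*

*(b) There are $y_*<0$, $N_*$ and a function $n_0(y_t)$ such that $\mathcal C\ge c\,x_0^2$ whenever $y_t\le y_*$, $N\ge N_*$ and $n\ge n_0(y_t)$.*

*(c) As $y_t\to-\infty$ and $N\to\infty$ with $n\ge n_0(y_t)$,*
$$F=-\frac{\alpha^2}{4g\beta_A}+\ln\frac{|\alpha|}{2\beta_A}+\mathcal V_*+o(1),\tag{2.2}$$
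*where $\mathcal V_*$ is the finite constant defined in (4.8). Every limit in law of $r/x_0$ is a random, finite or countable sum $\sum_jp_j|\psi_{\omega_j}|^2$ with $p_j>0$ and $\sum_j p_j=1$.*

Since $n_0$ does not depend on $N$, the limits $N\to\infty$ and $n\to\infty$ may be taken in either order.

### B. The energy as a sum of squares

For $\alpha<0$ we replace $\phi$ by $\sqrt{x_0}\,\phi$. Then
$$H=\frac dT(U-\beta_A),\qquad U=\|\phi\|_4^4-2\beta_A\|\phi\|_2^2+\beta_A,\qquad T=\frac{2\beta_A^2}{y_t^2}.$$
A matrix field has two guiding center densities,
$$\sigma^+(k)=\langle(W(-k)\phi)\,\phi^*\rangle,\qquad\sigma^-(k)=\langle\phi^*\,W(-k)\phi\rangle .$$
Expansion in magnetic translations gives
$$\phi(y)\phi(z)^*=\sum_k\sigma^+(k)\,e^{i\pi k\wedge y}P(y-k,z),\tag{2.3}$$
and the same formula for $\phi(z)^*\phi(y)$ with $\sigma^-$. By Parseval's identity,
$$\|\phi(\cdot)\phi(\cdot+t)^*\|_2^2=\sum_ke^{-\pi|k+t|^2}\,{\rm tr}|\sigma^+(k)|^2.\tag{2.4}$$
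This holds equally for $\sigma^-$ and for linear combinations of such products.

The operator exchanging two LLL states is $n^{-1}\sum W(l)\otimes W(-l)$, summed over the $n^2$ inequivalent momenta. Multiply it by $\sum_k u(k)W(k)\otimes W(-k)$, with $u$ a Schwartz function, and use Poisson summation. The result is
$$\sum_ku(k)\,\sigma^+(k)\,W(k)\phi=\sum_k\hat u(k)\,(W(k)\phi)\,\sigma^-(k),\tag{2.5}$$
where $\hat u(k)=\int u(l)e^{2\pi il\wedge k}dl$. Pairing with $\phi$ gives $\sum u\,{\rm tr}|\sigma^+|^2=\sum\hat u\,{\rm tr}|\sigma^-|^2$. For $N=1$ this is the self-duality used in [9].

We take the following result from the literature.

**Gaussian certificate [6,9].** *There is a real radial Schwartz function $f$ with $f=e^{-\pi|k|^2}$ and $\hat f=0$ on $\Lambda\setminus\{0\}$, such that*
$$\min\{e^{-\pi|k|^2}-f(k),\ \hat f(k)\}\ge c\,e^{-\pi|k|^2}\,{\rm dist}(|k|^2/a^2,\mathcal N)^2.\tag{2.6}$$
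*Here $\mathcal N$ is a set of positive integers whose elements below $12$ are $1,3,4,7,9$.*

The function is constructed in [6]. Inequality (2.6) is a weakened form of Proposition 4.3 of [9]. It is derived there from computer-assisted estimates of [6], quoted in [9] as Hypothesis 4.2. We use it as stated and have not repeated those computations. We call the circle $|k|^2=ja^2$, for $j\in\mathcal N$, shell $j$.

Put $w=\frac12(e^{-\pi|k|^2}-f+\hat f)$, which obeys the lower bound (2.6). Poisson summation on $\Lambda$ gives $2w(0)=\beta_A$. In $\sum_\pm\sum_kw\,{\rm tr}|\sigma^\pm|^2$ the terms with $f$ and $\hat f$ cancel by duality, and the rest is $\|\phi\|_4^4$. Therefore
$$U=\sum_\pm\sum_kw(k)\,{\rm tr}|\sigma^\pm(k)-\delta_{k0}|^2 .\tag{2.7}$$

We write this as $U=|\mathcal R(\phi)|^2$, where $\mathcal R$ is quadratic:
$$\mathcal R(\phi+\zeta)=\mathcal R(\phi)+L_\phi\zeta+\mathcal R_2(\zeta),\qquad|\mathcal R_2(\zeta)|=\|\zeta\|_4^2 .$$
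The Schwartz function $w$ is dominated by an integrable superposition of shifted Gaussians. Hence (2.4) gives $|L_\phi\zeta|\le C\|\phi\|_\infty\|\zeta\|_2$, where $\|\phi\|_\infty$ is the supremum of the operator norm.

### C. Reduction to bounded fields

**Lemma 1.** *There is a constant $M$ such that every field $\phi$ has an LLL approximation $\tilde\phi$ with*
$$\|\tilde\phi\|_\infty\le M,\qquad\|\phi-\tilde\phi\|_2^2+\|\phi-\tilde\phi\|_4^4+U(\tilde\phi)\le CU(\phi).$$

*Proof.* Choose a Schwartz function $\chi_0\ge2e^{-\pi|x|^2/2}$ with Fourier support in $|k|\le a/2$. A large multiple of a nonnegative band-limited function, convolved with $e^{-\pi|x|^2/4}$, will do. Put $c_0=\int\chi_0$. From $\phi=P\phi$, $\int|P(x,y)|dy=2$ and the Schwarz inequality,
$$\phi^*\phi\le\chi_0*(\phi^*\phi)=c_0+E.$$
By (2.6) and (2.7), $\|E\|_2^2\le CU$.

Let $\phi_>(x)$ be the part of the singular value decomposition of $\phi(x)$ with squared singular values above $2c_0$. By the min–max principle each such squared singular value is at most twice the corresponding eigenvalue of $E(x)$. So $\|\phi_>\|_2^2\le\|\phi_>\|_4^4\le4\|E\|_2^2$. Set $\tilde\phi=P(\phi-\phi_>)$. The projection $P$ has norm at most $2$ in every $L^p$, which gives all the bounds except the last. The last follows by expanding $\mathcal R$ about $\tilde\phi$. ∎

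## III. The ground states

Consider a sequence of random fields with $\|\phi\|_\infty\le M$, $n\to\infty$ and $\mathbb EU\to0$. The matrix size may vary arbitrarily. Replace $\phi$ by $W(-x)\phi$, with a uniform random point $x$ and a uniform random phase, and regard it as a field on the plane.

Bounded LLL fields are equicontinuous. The normalized traces of all words in the values of $\phi$ and $\phi^*$ therefore form a point of a compact metric space. Along a subsequence, this point converges in law to a random trace $\tau$. The GNS construction for $\mathbb E\tau$ represents the limit as a bounded LLL field on the plane with values in a finite von Neumann algebra. Translations preserve $\mathbb E\tau$.

**Proposition 2.** *There is a random probability measure $\nu$ on $\Omega$, with translation invariant law, such that*
$$\tau\Big(\prod_i\phi(y_i)\phi(z_i)^*\Big)=\int\prod_i\psi_\omega(y_i)\bar\psi_\omega(z_i)\,\nu(d\omega).\tag{3.1}$$

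*Proof.* In the limit, $\sigma^\pm$ are operator-valued tempered distributions, and (2.3) and (2.5) hold with integrals in place of sums. By translation invariance, $\|\int u\,\sigma^\pm\|_2^2=\int|u|^2dS^\pm$ for positive measures $S^\pm$. By (2.7), $\sigma^\pm-\delta_0$ annihilates every test function that vanishes on the shells. In particular $e^{i\pi\sqrt3|k|^2}\sigma^\pm=\sigma^\pm$. Let $\sigma_1$ be the part of $\sigma^+$ on shell 1.

*Step 1. Moments on the first shell.* We use Hecke's theory in the way that is familiar from the design properties of lattice shells [11]. Fix a point $x$ and put
$$X^+=\sigma^+(k)W(k)\phi(x)-\phi(x)\sum_{\lambda\in\Lambda}\delta_\lambda,\qquad X^-=(W(k)\phi)(x)\,\sigma^-(k)-\phi(x)\sum_{\lambda\in\Lambda}\delta_\lambda .$$
By (2.5) these are Fourier transforms of each other. Both vanish for $|k|<a$.

Apply a bounded linear functional to their values, and define
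$$\Theta^\pm(t)=\int X^\pm(k)\,k^me^{i\pi t|k|^2}dk,\qquad{\rm Im}\,t>0.$$
These functions have period $\sqrt3$ and vanish at $i\infty$. They satisfy $\Theta^\pm(-1/t)=\eta_\pm\,t^{m+1}\Theta^\mp(t)$ with $|\eta_\pm|=1$. So $\Theta^+\Theta^-$ is a modular form of weight $2m+2$ for the group generated by $t\mapsto t+\sqrt3$ and $t\mapsto-1/t$, with at least a double zero at the cusp.

The fundamental domain has area $2\pi/3$. By the valence formula, a nonzero form of this weight has $(2m+2)/6$ zeros in total. For $m\le4$ this is less than two, so $\Theta^\pm=0$. The same applies with $\bar k^m$. The first Fourier coefficient of $\Theta^+$ now gives
$$\int p(k)\,\sigma_1(k)\,W(k)\phi\,dk=6\,\bar p\,\phi\qquad(\deg p\le4),\tag{3.2}$$
where $p$ is a polynomial and $\bar p$ is its mean on shell 1.

*Step 2. Different orientations are orthogonal.* Multiply (3.2) on the right by $\phi(z)^*$ and use (2.3). For every test function $u$,
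$$\iint p(k)\,u(k+l)\,e^{i\pi k\wedge l}\,\sigma_1(k)\sigma^+(l)\,dk\,dl=6\bar p\int u\,\sigma^+.$$
Put $Q=k+l$, and let $u$ be supported in $|Q|<2a$, away from $|Q|=0,a,\sqrt3a$. Then the right side vanishes, and only the shells $1,3,4,7$ contribute to the integral over $l$.

By linearity, $p(k)u(Q)$ may be replaced by
$$\big[u_1(Q)+u_2(Q)\,k\wedge Q\big]\prod_{j=3,4,7}\big(|Q|^2+a^2-2Q\cdot k-ja^2\big),$$
which has degree four in $k$. On $|k|=a$ the factor with index $j$ equals $|l|^2-ja^2$, so it removes shell $j$. A given $Q$ comes from two pairs $(k,l)$ on shell 1, and they have opposite nonzero values of $k\wedge Q$. The bracket can therefore be any test function of $(k,l)$ supported where their angle is not a multiple of $\pi/3$. Thus $\sigma_1(k)\sigma_1(l)$ vanishes at all such angles.

Write $\sigma_1[u]=\int u\,\sigma_1$. By $L^2$ continuity, $\sigma_1[u]^*\sigma_1[u']=0$ whenever the bounded Borel functions $u,u'$ are carried by disjoint sets of directions modulo $\pi/3$. For such a set $A$, let $\Pi(A)$ project onto the closed span of the ranges of all $\sigma_1[u1_A]$. Then $\Pi$ is a projection-valued measure, and
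$$\Pi(A)\sigma_1[u]=\sigma_1[u1_A]=\sigma_1[u]\Pi(A).$$
Its total mass fixes $\phi$ by (3.2). Since a smoothing of $\phi\phi^*$ equals the identity, this total mass is $1$.

*Step 3. Periodicity.* Let $\hat\theta=\int_{[0,\pi/3)}\theta\,\Pi(d\theta)$ and $k_j=ae^{i(\hat\theta+j\pi/3)}$ for $j=0,\dots,5$. Let $b_j$ be the integral of $\sigma_1$ over the $j$-th sector of angle $\pi/3$. The $b_j$ are square integrable and commute with $\hat\theta$. They satisfy $b_{j+3}=b_j^*$ and $\sigma_1[u]=\sum_jb_ju(k_j)$. In the spectral representation of left multiplication by $\hat\theta$, the $k_j$ are ordinary vectors.

Take $p=1,k,\bar k,k^2,\bar k^2,k^3$ in (3.2) and invert the discrete Fourier transform. This gives
$$b_jW(k_j)\phi=\phi\qquad(j=0,\dots,5).\tag{3.3}$$
The $W(k_j)$ commute with the $b_i$, and with each other because $k_i\wedge k_j\in\mathbb Z$. Applying (3.3) twice gives $[b_i,b_j]\phi=0$ and $b_j^*b_j\phi=\phi$. Since a smoothing of $\phi\phi^*$ is the identity, the $b_j$ are commuting unitaries.

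The joint spectral variable $\hat\omega=(\hat\theta,b_0,b_1)$ takes values in $\Omega$. The LLL functions with prescribed quasi-periods on a cell of unit area form a one-dimensional space. So (3.3) implies $\phi(x)=\psi_{\hat\omega}(x)v$ with a constant operator $v$. Since $\sigma^-=\delta_0$ near the origin, $v^*v=1$. The algebra is finite, so $v$ is unitary. Equation (3.1) follows, with $\nu$ the spectral measure of $\hat\omega$ in $\tau$. ∎

## IV. The free energy at low temperature

Let $h$ be the differential entropy of a random field, divided by $d$. The Gibbs measure minimizes
$$\Phi=\mathbb EU/T-h+\ln T,$$
and undoing the rescaling gives
$$F=-\frac{\alpha^2}{4g\beta_A}+\ln\frac{|\alpha|}{2\beta_A}+\min\Phi.\tag{4.1}$$
From now on, norms of random fields include the expectation.

Let $Z$ be the Gaussian field with density $e^{-d\|Z\|_2^2}$, so that $\|Z\|_2=1$ and $\|Z\|_4\le C$. For fixed $\phi$, the matrices $\langle(W(k)\phi)Z^*\rangle$ and $\langle\phi^*W(k)Z\rangle$ have mean square $\|\phi\|_2^2/n$.

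### A. The soft modes carry little entropy

The ground states are degenerate and the spectrum about them has no gap, so a Gaussian expansion needs justification. We obtain it by observing the field through noise. Let $Y=\phi+\sqrt sZ$ with $Z$ independent of $\phi$, and let $i(s)$ be the mutual information of $\phi$ and $Y$, divided by $d$.

**Lemma 3.** *There are $K_0$ and $n_1(\delta)$, independent of $N$, with the following property. If $\mathbb EU\le\delta$, $K_0\le K\le1/\delta$ and $n\ge n_1(\delta)$, then $i(K\delta)\le C/\ln K$.*

*Proof.* Split $Y$ into observations of $\tilde\phi$ and of $\phi-\tilde\phi$, each with independent noise of variance $s/2$. The information is at most the sum of the two informations. By Lemma 1 the second is at most $C/K$. It therefore suffices to treat fields with $\|\phi\|_\infty\le M$.

We use the identity [12]
$$i(s)=\int_s^\infty{\rm mmse}(s')\,\frac{ds'}{s'^2},\qquad{\rm mmse}(s)=\|\phi-\mathbb E[\phi|Y]\|_2^2 .\tag{4.2}$$
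Let $\phi'$ be an independent sample from the law of $\phi$ given $Y$, and put $\xi=\phi'-\phi$. Then $Y=\phi'+\sqrt sZ'$, where $(\phi',Z')$ has the law of $(\phi,Z)$. Hence $\xi=\sqrt s(Z-Z')$, and
$$\|\xi\|_4\le C\sqrt s,\qquad{\rm mmse}(s)=\sqrt s\;\mathbb E\,{\rm Re}\langle{\rm tr}\,\xi^*Z\rangle.\tag{4.3}$$
Define $R\ge1$ and $\varepsilon$ by
$$100R^2=\ln\frac{\min(s,1)}\delta,\qquad\varepsilon=\sqrt{s(1+s)}\,R^{-8}.$$

*Step 1. The two samples have nearly the same correlations.* Let $m(k)$ be the mean square difference of $\sigma^+(k)$ between $\phi'$ and $\phi$. By (2.7), $\sum_k w(k)m(k)\le4\delta$. Comparing both samples with the estimator $\sigma^+_Y(k)-s\,\mathbb E\sigma^+_Z(k)$ gives also $m(k)\le C(s+s^2)/n$.

Use the second bound where $|k|>5R$ or ${\rm dist}(|k|^2/a^2,\mathcal N)<R^{-18}$. Inside $|k|\le5R$ this set has area $O(R^{-16})$, and for $n\ge n_1(\delta)$ it contains $O(nR^{-16})$ momenta. Elsewhere $w\ge c\,e^{-25\pi R^2}R^{-36}$, and we use the first bound. With $\Delta(y,z)=\phi'(y)\phi'(z)^*-\phi(y)\phi(z)^*$, Eq. (2.4) gives
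$$\|\Delta(\cdot,\cdot+t)\|_2\le C\varepsilon\qquad(|t|\le3R).$$

*Step 2. The samples differ by a slowly varying factor.* Let $\chi$ be a fixed smooth probability density on the unit disc, dilated to radius $R$. Put
$$A=\chi*(\phi^*\phi),\qquad A'=\chi*(\phi'^*\phi'),\qquad b=-\chi*(\xi^*\phi'),$$
taking $\chi$ even. Split the Fourier series of $A-1$ at $|k|=a/2$. By (2.7) and the decay of $\hat\chi$, $\|A-1\|_2^2\le C\delta+CR^{-32}$. Since $A$ is bounded, $\|A-1\|_4\le CR^{-8}$, and the same holds for $A'$.

We have the exact identity
$$\xi(y)-\phi(y)b(x)=\int\Delta(y,z)\,\chi(z-x)\,\phi'(z)\,dz-\xi(y)\big(A'(x)-1\big).\tag{4.4}$$
For each fixed difference $y-x$ with $|y-x|\le R+1$, the right side has $L^2$ norm at most $C\varepsilon$.

Subtract (4.4) at $x$ and at $x+e$, where $|e|\le1$. Multiply on the left by $\chi(y-x)\phi(y)^*$ and integrate over $y$. This bounds $A(x)[b(x+e)-b(x)]$ by $C\varepsilon$. Since $\|b\|_4\le C\sqrt s$, the factor $A$ can be removed, and
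$$\|b(\cdot+e)-b\|_2\le C\varepsilon .$$
Averaging over $e$ shows that the Fourier modes of $b$ with $|k|>R^{-4}$ have total norm at most $C\varepsilon R^4$. Let $b_<$ be the remaining part. Then (4.4) at $y=x$ gives $\|\xi-\phi b_<\|_2\le C\varepsilon R^4$.

*Step 3. Few modes remain.* Because $Z$ is independent of $\phi$, each Fourier coefficient of $\phi^*Z$ has mean square at most $M^2/n$. There are $O(nR^{-8})$ modes with $|k|\le R^{-4}$. So the term $\phi b_<$ contributes at most $C\sqrt s\,R^{-4}$ to the expectation in (4.3). Altogether,
$${\rm mmse}(s)\le Cs\sqrt{1+s}\;R^{-4}.$$
Insert this in (4.2) for $s\le\ln(1/\delta)$, and use ${\rm mmse}\le M^2$ for larger $s$. The range $K\delta\le s\le1$ contributes $C/\ln K$, and the rest contributes $C/\ln(1/\delta)$. ∎

We take $n_1$ nonincreasing in $\delta$, and choose $n_0$ at temperature $T$ larger than both $n_1(T)$ and $T^{-3}$. Below, $o(1)$ refers to $T\to0$ with $n\ge n_0$.

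### B. Bounds on the free energy

Let $G_\phi=L_\phi^*L_\phi$, a real-linear operator on fields. Let ${\rm Sp}$ be its real trace divided by $2d$, and put
$$\ell_\epsilon(\phi)={\rm Sp}\ln(G_\phi+\epsilon).$$
We have ${\rm Sp}\,L_\zeta^*L_\zeta=\mathbb E|L_\zeta Z|^2\le C\|\zeta\|_2^2$. Mirsky's inequality for singular values [13] therefore gives
$$|\ell_\epsilon(\phi+\zeta)-\ell_\epsilon(\phi)|\le C\epsilon^{-1/2}\|\zeta\|_2.\tag{4.5}$$

*Upper bound.* Given $\omega_1,\dots,\omega_N$, restrict ${\rm diag}(\psi_{\omega_i})$ to a fundamental square and project it onto the LLL of the torus. The resulting field $\phi_0$ is bounded and differs from the original by a Gaussian tail from the boundary. Thus $U(\phi_0)\le Cn^{-1/2}=o(T)$.

Use the trial field $\phi_0+\zeta$ with $\zeta=\sqrt T(G_{\phi_0}+\epsilon)^{-1/2}Z$. Its entropy is $1+\ln T-\ell_\epsilon(\phi_0)$. Also $\mathbb E|L_{\phi_0}\zeta|^2\le T$ and $\|\zeta\|_4^2\le CT/\epsilon$, so $\mathbb EU\le T+o(T)$. Hence the trial field has
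$$\Phi\le\ell_\epsilon(\phi_0)+o(1).\tag{4.6}$$

*Energy of the Gibbs measure.* Let $\delta=\mathbb EU$ in the Gibbs measure. By (4.6), $\Phi\le C$. The Gaussian bound $h\le1+\ln\|\phi\|_2^2\le C+\ln(1+\delta)$ shows that $\delta\to0$. If $\delta\ge T$, apply Lemma 3 at $s=K_0\delta$ to get $h=i(s)+h(\phi|Y)\le C+\ln\delta$. Then $\delta/T-\ln(\delta/T)\le C$. In all cases $\mathbb EU\le CT$.

*Lower bound.* Consider any random field with a density and with $\mathbb EU\le C_1T$. Take $s=C_1T\epsilon^{-1/2}$, with $\epsilon$ small and fixed, and let $\phi'$ be a second sample given $Y$, as above. Since $\phi\to Y\to\phi'$ is a Markov chain, $h\le i(s)+h(\phi|\phi')$.

With $\zeta=\phi-\phi'$, define
$$q(\zeta)=|\mathcal R(\phi')+L_{\phi'}\zeta|^2+\epsilon\|\zeta\|_2^2 .$$
For fixed $\phi'$ this is a nonnegative quadratic polynomial with quadratic part $G_{\phi'}+\epsilon$. The Gibbs variational inequality gives
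$$h(\phi|\phi')\le\mathbb Eq/T+\ln T-\mathbb E\,\ell_\epsilon(\phi').$$
Now $\mathcal R(\phi')+L_{\phi'}\zeta=\mathcal R(\phi)-\mathcal R_2(\zeta)$ and $\|\zeta\|_4^2\le Cs$. Therefore $\mathbb Eq\le\mathbb EU+C\sqrt\epsilon\,T+o(T)$. Lemma 3 bounds $i(s)$, and we conclude that
$$\Phi\ge\mathbb E\,\ell_\epsilon(\phi)-\frac C{\ln(1/\epsilon)}-o(1),\tag{4.7}$$
with $C$ depending only on $C_1$.

### C. The pair potential

For bounded fields, $G_\phi$ is bounded. It is a sum of terms $\phi\phi^*\xi$, $\xi\phi^*\phi$ and $\phi\xi^*\phi$, integrated against rapidly decaying kernels. Antilinear terms have zero real trace, and the map $\xi\mapsto A\xi B$ has normalized trace ${\rm tr}A\;{\rm tr}B$. So each moment ${\rm Sp}\,G_\phi^j$ is the spatial average of an absolutely convergent integral of products of two traces of the type (3.1), up to terms that vanish as $n\to\infty$.

On a limit (3.1), this local expression equals $\iint v_j(\omega,\omega')\,d\nu\,d\nu$, with $v_j$ continuous and symmetric on $\Omega\times\Omega$. The means of $v_j$ over simultaneous translations of $\omega$ and $\omega'$ are the moments of the density of states of the off-diagonal modes between these two lattices. Let $V_\epsilon(\omega,\omega')$ be the mean of $\ln(\,\cdot+\epsilon)$ in this density of states. Define
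$$V=\lim_{\epsilon\downarrow0}V_\epsilon,\qquad\mathcal V(\nu)=\iint V\,d\nu\,d\nu,\qquad\mathcal V_*=\inf_\nu\mathcal V(\nu),\tag{4.8}$$
and define $\mathcal V_\epsilon$ in the same way from $V_\epsilon$. Polynomial approximation of the logarithm and the translation invariance of the law of $\nu$ show that $\mathbb E\,\ell_\epsilon\to\mathbb E\,\mathcal V_\epsilon(\nu)$ along any convergent sequence of Section III.

The convergence in (4.8) is uniform. To see this, take $N=2$, $\phi_0$ built from $\omega$ and $\omega'$, and the trial field with parameter $\epsilon'$. It satisfies both (4.6) and (4.7). With (4.5), this gives $\mathcal V_\epsilon-\mathcal V_{\epsilon'}\le C/\ln(1/\epsilon)$ for the measure $\frac12(\delta_\omega+\delta_{\omega'})$. Each term of $\mathcal V_\epsilon$ is increasing in $\epsilon$, so
$$0\le V_\epsilon-V\le C/\ln(1/\epsilon)\quad\text{on }\Omega\times\Omega .\tag{4.9}$$
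In particular, $V$ is bounded.

**Proposition 4.** *As $T\to0$ and $N\to\infty$, $\min\Phi\to\mathcal V_*$. For every limit of the truncated Gibbs field $\tilde\phi$, the measure $\nu$ almost surely minimizes $\mathcal V$.*

*Proof.* Sampling independently from a measure shows that finitely supported measures suffice for the infimum in (4.8). As $N\to\infty$, any such measure is approximated by the multiplicities in $\phi_0$. So (4.6) and (4.9) give $\limsup\min\Phi\le\mathcal V_*$.

For the Gibbs field, Lemma 1 and (4.5) allow us to replace $\phi$ by $\tilde\phi$ in (4.7). Proposition 2 applies to $\tilde\phi$. Letting $\epsilon\to0$ gives $\liminf\min\Phi\ge\mathbb E\,\mathcal V(\nu)\ge\mathcal V_*$ along every convergent subsequence. ∎

Together with (4.1), this proves (2.2).

## V. The phase transition

### A. Attraction between parallel lattices

At a ground state, $G$ is half the Hessian of $U$. On the modes $\xi_{12},\xi_{21}$ between two lattices $\psi_1,\psi_2$, its quadratic form is
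$$2\Big\langle\big(|\psi_1|^2+|\psi_2|^2-\beta_A\big)\big(|\xi_{12}|^2+|\xi_{21}|^2\big)+2\,{\rm Re}\,\bar\psi_1\bar\psi_2\,\xi_{12}\xi_{21}\Big\rangle .$$
Take parallel lattices $\psi_{1,2}=W(\pm u/2)\psi$. The form couples only the Bloch waves $\xi_{12}\propto W(k)\psi$ and $\xi_{21}\propto W(-k)\psi$. For $u=0$ this is Eilenberger's problem [14].

Put $p=k-u/2$ and $q=k+u/2$. The Fourier components of $\bar\psi_1\xi_{12}$ lie at $p+\lambda$, and those of $\bar\psi_2\xi_{21}$ at $-p-\lambda$. Each has modulus proportional to $e^{-\pi|p+\lambda|^2/2}$. The product of their phases is a constant times $e^{-2\pi i\lambda\wedge q}$. Hence the pair potential is
$$V(u)=\ln2+\frac12\int_{\mathbb R^2/\Lambda}\ln D(p,q)\,dk,\tag{5.1}$$
where
$$D(p,q)=\big[\beta(p)+\beta(q)-\beta_A\big]^2-|\gamma(p,q)|^2,$$
$$\gamma(p,q)=\sum_{\lambda\in\Lambda}e^{-\pi|p+\lambda|^2+2\pi i\lambda\wedge q},\qquad\beta(p)=\gamma(p,0).$$
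By (4.9), $V(u)$ is continuous. By Poisson summation, $D$ is symmetric. It is also even in each argument, and $D(p,0)=0$.

Moreover, $D(p,q)>0$ when $p,q\notin\Lambda$. Indeed, by (2.7) the form on Bloch amplitudes $(z_1,z_2)$ dominates a positive multiple of
$$\sum_\lambda w(p+\lambda)\,|z_1+\bar z_2e^{2\pi i\lambda\wedge q}|^2,$$
after a choice of phase for $z_2$. The three vertices of an elementary triangle containing $-p$ satisfy $|p+\lambda|<a$, where $w>0$. Their differences generate $\Lambda$. So this sum can vanish for nonzero amplitudes only if $q\in\Lambda$.

We now expand $D$ near $p=q=0$. The theta transformation formula gives $\sum\pi|\lambda|^2e^{-\pi|\lambda|^2}=\beta_A/2$. With hexagonal symmetry, this yields
$$\ln\frac{\beta(p)}{\beta_A}=-\frac\pi2|p|^2+\frac{\pi^2}4\Big(m-\frac12\Big)|p|^4+O(|p|^6),\qquad m=\frac1{\beta_A}\sum_\lambda\pi^2|\lambda|^4e^{-\pi|\lambda|^2}.$$
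Every nonzero $\lambda$ has $|\lambda|\ge a$, so $m\ge\pi a^2/2=\pi/\sqrt3>1$.

To second order in $q$, the quantity $1-|\gamma|^2/\beta(p)^2$ is the variance of $2\pi\lambda\wedge q$ with weights proportional to $e^{-\pi|p+\lambda|^2}$. This variance equals $(q^\perp\!\cdot\nabla)^2\ln\beta(p)+2\pi|q|^2$. Therefore
$$D=\beta(p)^2\big[(q^\perp\!\cdot\nabla)^2\ln\beta(p)+2\pi|q|^2\big]-\pi\beta_A\beta(p)|q|^2+O(|q|^4).$$
Expanding in $p$ gives
$$D=\pi^2\beta_A^2\Big[(m-1)|p|^2|q|^2+(2m-1)(p\wedge q)^2\Big]+O\big(|p|^2|q|^2(|p|^2+|q|^2)\big).\tag{5.2}$$
Both coefficients are positive.

**Lemma 5.** *$V(u)>V(0)$ for all sufficiently small $u\ne0$.*

*Proof.* Let $\kappa(p)$ be smooth and periodic, equal to $|p|^2$ near $0$ and positive off $\Lambda$. Write $D=\kappa(p)\kappa(q)D_1$. The factors $\kappa$ contribute a term independent of $u$ to (5.1).

Fix a small $k_0$. On $|k|<2|u|$, $\ln D_1$ is bounded, so this region contributes $O(|u|^2)$. Away from the disc $|k|<k_0$, $\ln D_1$ is smooth and even in $u$, so it changes by $O(|u|^2)$. In the remaining annulus, (5.2) gives
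$$D_1=\pi^2\beta_A^2\Big[m-1+(2m-1)\frac{(k\wedge u)^2}{|p|^2|q|^2}\Big]+E(k,u).$$
Here $E=O(|k|^2)$ is even in $u$ and has bounded second derivatives in $u$. So $\ln D_1$ exceeds its value at $u=0$ by at least $c(k\wedge u)^2/|k|^4-C|u|^2$. Integration gives
$$V(u)-V(0)\ge c|u|^2\ln(1/|u|)-C|u|^2,$$
which is positive for small $u\neq0$. ∎

### B. The minimizers are atomic

Let $\bar V=\int V(u)\,du$. If every nonconstant Fourier coefficient of $V(u)$ were nonnegative, $V$ would be maximal at $0$. By Lemma 5, some coefficient is negative. Hence, on the lattices of any one orientation, a suitable measure $\mu=(1+\cos2\pi\lambda\wedge u)\,du$ has
$$\mathcal V(\mu)<\bar V.\tag{5.3}$$

We also need two facts about rotated pairs. Under simultaneous translation of $\omega$ and $\omega'$, a Fourier mode of $v_j$ has nonzero mean only if it pairs a reciprocal vector of one lattice with the opposite vector of the other.

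* Except at countably many relative angles, which we call commensurate, there is no nonzero pair of this kind. Then $V$ depends only on the angle.
* As the relative angle tends to $0$ through nonzero values, the shortest such pair tends to infinity. The translation means then tend to the mean over all parallel pairs. By (4.9), $V\to\bar V$, uniformly in the positions.

**Proposition 6.** *Every minimizer $\nu$ of $\mathcal V$ is purely atomic.*

*Proof.* We use the second variation, as is done for mildly repulsive particle interactions [15]. Let $\nu_A$ denote the normalized restriction of $\nu$ to a set $A$ of positive measure. The variations $\nu+t(\nu_A-\nu_B)$ are admissible for both signs of small $t$. The first variation shows that $J(\omega)=\int V(\omega,\omega')\,d\nu(\omega')$ equals $\mathcal V_*$ for $\nu$-almost every $\omega$.

Suppose first that one orientation has positive mass, and that the restriction of $\nu$ to it has infinite support. This support contains two distinct points with an arbitrarily small separation $u$. Let $A$ and $B$ be small neighborhoods of these points within that orientation. The coefficient of $t^2$ is then close to $2V(0)-2V(u)<0$, which is a contradiction.

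Suppose next that the distribution of orientations has a nonzero continuous part. Choose a typical orientation $\theta$ for this part, incommensurate with every orientation of positive mass. Then $J$ is constant on the lattices of orientation $\theta$, and equals $\mathcal V_*$ there. Put the measure $\mu$ of (5.3) at this orientation. Let $A$ consist of the orientations of zero individual mass in a small interval about $\theta$.

The measure $\nu+t(\mu-\nu_A)$ is admissible for small $t>0$, and the first variation of $\mathcal V$ vanishes. As the interval shrinks, the coefficient of $t^2$ tends to
$$\mathcal V(\mu)-2\bar V+\bar V<0 .$$
This is again a contradiction. ∎

### C. The order parameter

By Lemma 1, the densities of $\phi$ and $\tilde\phi$ differ by $o(1)$ in $L^2$. Propositions 2, 4 and 6 show that every limit of the rescaled density is $r=\sum_jp_j|\psi_{\omega_j}|^2$. This completes part (c).

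Such a sum cannot be identically $1$. If it were, analyticity would give $\sum_jp_j\psi_{\omega_j}(y)\bar\psi_{\omega_j}(z)=P(y,z)$. For every compactly supported $\varphi$ we would then have
$$p_1\Big|\int\bar\psi_{\omega_1}\varphi\Big|^2\le\int|\varphi|^2 .$$
This would make $\psi_{\omega_1}$ square integrable on the plane, which it is not.

By (2.7), $\langle r\rangle\to1$. So along every convergent sequence, $\mathcal C/x_0^2$ tends to $\mathbb E(r(0)-1)^2$. By translation invariance of the law, this limit is strictly positive. If part (b) failed, there would be a sequence with $T\to0$, $N\to\infty$, $n\ge n_0$ and $\mathcal C/x_0^2\to0$. A convergent subsequence would contradict what we have just shown. This proves part (b).

For part (a) we return to (2.1) with $\alpha>0$. The function $\|\phi\|_4^4$ is convex, so the Hessian of $H$ is at least $2d\alpha$. Integration by parts gives $\mathbb E\|\phi\|_2^2\le1/\alpha$. The Brascamp–Lieb inequality [16] then gives
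$${\rm Var}\big({\rm tr}\,\sigma^-(k)\big)\le\frac4{\alpha^2nN^2}.$$
By magnetic translation symmetry, the mean of ${\rm tr}\,\sigma^-(k)$ vanishes unless $k\in\sqrt n\,\mathbb Z^2$. At those momenta its modulus is at most $1/\alpha$. Substituting in
$$\mathcal C=\sum_{k\ne0}e^{-\pi|k|^2}\,\mathbb E|{\rm tr}\,\sigma^-(k)|^2$$
proves part (a). ∎

## VI. Discussion

In the limit $N,n\to\infty$, the contrast vanishes identically for $y_t>0$ and is positive for $y_t\le y_*$. It is therefore not an analytic function of the temperature, and the uniform liquid gives way to a modulated state somewhere in $[y_*,0]$. The modulation is built from triangular flux lattices as $T\to0$. This establishes the connection between the large $N$ transition and flux lattice melting that was proposed in [5].

The low temperature phase is not the frozen saddle point assumed there. In terms of the reduced temperature, (2.2) reads
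$$F=-\frac{y_t^2}{2\beta_A}+\ln|y_t|+\frac12\ln g+{\rm const}+o(1).$$
The exact coefficient of $y_t^2$ is $-1/(2\beta_A)=-0.43118\ldots$, in place of the Padé value $-0.4$. The term $\ln|y_t|$ cannot occur if $\partial F/\partial\alpha$ is exactly proportional to $\alpha$, as the frozen saddle point requires.

Three questions remain open.

(i) The argument gives no useful numerical value of $y_*$ and does not determine the order of the transition. It neither confirms nor excludes the estimate $y_t\simeq-2.7$.

(ii) We have shown that the minimizing measure is atomic, but not that it has a single atom. By the second variation argument of Section V B, this would follow from $V(\omega,\omega')>V(0)$ for all distinct pairs. In that case $\mathcal V_*$ would be the integral (5.1) at $u=0$, and $\mathcal C/x_0^2$ would tend to $\beta_A-1$.

(iii) The symmetry breaking is a property of $N=\infty$, where it appears as a failure of factorization for the density. We make no claim of long range positional order at finite $N$, and the melting transition for $N=1$ is not decided by this work.
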